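\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Round}{\operatorname{Round}}
\newcommand{\Repair}{\operatorname{Repair}}

\title{A threshold for fully dynamic vector balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \emph{fully dynamic} vector balancing, vectors in $\R^n$ are inserted and deleted, and a signing of low discrepancy must be maintained with few sign changes per update (the \emph{recourse}). Gupta, Gurunathan, Krishnaswamy, Kumar and Singla nearly matched the offline discrepancy bounds with recourse about $n$, leaving open whether polylogarithmic recourse suffices. We show that in the Koml\'os setting it does not: discrepancy $D\le cn^{1/6}$ forces recourse $\Omega(n^{1/6}/D)$, even against an oblivious adversary. In the Spencer setting, and against an oblivious adversary, it does: an efficient algorithm maintains discrepancy $\widetilde O(\sqrt n)$ with polylogarithmic recourse. For $d$--sparse binary vectors with $d$ superpolylogarithmic, the transition between these behaviors occurs at $d=n/\polylog n$. Our algorithm also reduces the recourse in the oblivious Koml\'os setting to $\widetilde O(\sqrt n)$.
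\end{abstract}

\maketitle

\section{Introduction}

The discrepancy of vectors $X_1,\dots,X_N\in\R^n$ is
\[
\min_{\sigma\in\{-1,1\}^N}\Big\|\sum_{i\in[N]}\sigma_iX_i\Big\|_\infty .
\]
Its worst--case order is known in the three classical settings. It is $\sqrt n$ for vectors in $[-1,1]^n$, the Spencer setting \cite{spencer}. By the recent resolution of the Koml\'os conjecture \cite{GFL,KL}, it is constant for vectors of Euclidean norm at most one, and hence $\sqrt d$ for $d$--sparse binary vectors, the Beck--Fiala setting. Up to logarithmic factors, the same bounds hold when a fixed sequence of vectors has to be signed online \cite{ALS,KRR}.

If vectors may also be \emph{deleted}, signs can no longer be permanent. Gupta, Gurunathan, Krishnaswamy, Kumar and Singla \cite{GGKKS} introduced this fully dynamic problem, in which an algorithm is charged for its \emph{recourse}, the average number of sign changes per update. They showed that the offline bounds can essentially be maintained with recourse linear in $n$, up to logarithmic factors. They also obtained polylogarithmic recourse in two special cases: edge orientation, and sequences without deletions. Their work leaves open the following question.
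\begin{quote}
Can the offline discrepancy bounds be maintained, up to polylogarithmic factors, with polylogarithmic recourse?
\end{quote}
The answer depends on the setting. Here is a short version of our results; throughout, the updates are fixed in advance by an oblivious adversary.

\begin{theorem}\label{thm:main}
Consider sequences of $T=n^2$ updates. For $1\le D\le cn^{1/6}$, every algorithm that maintains discrepancy at most $D$ with probability at least $1/2$, on all sequences of vectors of Euclidean norm at most one, has on some such sequence expected recourse
\[
\Omega\big(n^{1/6}/D\big).
\]
For vectors in $[-1,1]^n$, there is a polynomial--time algorithm that maintains discrepancy $O(\sqrt n\log^{5/2}n)$ with high probability and has expected recourse
\[
O\big(\log^{3/2}n\big).
\]
\end{theorem}

The full statements, given in Section~\ref{sec:statements}, have several further consequences.

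\begin{itemize}
\item For $d$--sparse binary vectors with $d\le n^{1/3}$, the offline bound $O(\sqrt d)$ requires recourse $\Omega(\sqrt d)$, and constant recourse forces discrepancy $\Omega(d)$.
\item Let $d$ grow faster than every power of $\log n$, and ask for discrepancy $\sqrt d\polylog n$. Polylogarithmic recourse is possible if $n/d$ is polylogarithmic, and impossible if $n/d$ grows faster than every power of $\log n$. More precisely, for $d>n^{1/3}$ the optimal recourse is between $(n/d)^{1/4}$ and $(n/d)^{1/2}$, up to logarithmic factors.
\item In the Koml\'os setting, polylogarithmic discrepancy is achievable with recourse $O(\sqrt n\log^{3/2}n)$.
\item The lower bound places no restriction on running time, and applies a fortiori to adaptive adversaries. The upper bound needs the adversary to be oblivious, which the algorithms of \cite{GGKKS} do not.
\end{itemize}

Our approach has parallels with the work of Altschuler and Tikhomirov \cite{AT} on online balancing of sparse i.i.d.\ vectors, a problem with neither deletions nor recourse. Their algorithm follows a random signing and departs from it only to make corrections. Corrections have side effects that call for further corrections, and they control this cascade by sorting it into ``categories'' of rapidly decreasing size. A similar cascade arises when we repair a signing after deletions, with categories that measure variance rather than count rows. Their lower bound shows that every algorithm leaves many rows with unfavorable partial sums, so that a blind random request is likely to exploit them. Ours has this feature too, the random request being the deletion of a plane in a finite geometry. No theorem of \cite{AT} is used in the proofs.

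\subsection{Notation}

The letters $c,C$, with or without subscripts, denote positive universal constants, and $n\ge3$. A vector is $d$--sparse if it has at most $d$ nonzero entries.

\begin{definition}[Fully dynamic algorithm]
A sequence of $T$ updates starts from the empty collection. Each update inserts a new item $i$, carrying a vector $X_i\in\R^n$, or deletes an item that is present. After each update, and without seeing later ones, the algorithm assigns a sign $\sigma_i$ to every item present. Its \emph{discrepancy} is the maximum over time of $\|\sum_i\sigma_iX_i\|_\infty$, where the sum is over the items present. Its \emph{recourse} is the total number of times that an item changes sign, divided by $T$. The updates are independent of the random choices of the algorithm.
\end{definition}

\begin{definition}[Variance proxy]
A random vector $x$ has \emph{proxy} $V\succeq0$ if $\E\exp\langle u,x\rangle\le\exp(u^\top Vu/2)$ for all $u$.
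\end{definition}

In this case $\E x=0$, the vector $Gx$ has proxy $GVG^\top$ for every deterministic matrix $G$, and
\begin{equation}\label{eq:tail}
\Prob\big(|\langle u,x\rangle|>\sqrt{s\,u^\top Vu}\,\big)\le2e^{-s/2}\qquad(s>0).
\end{equation}

\subsection{Technical statement of results}\label{sec:statements}

For $1\le d\le n$, put
\[
Q=Q(n,d):=\begin{cases}d,&d\le n^{1/3},\\ (nd)^{1/4}/\sqrt{\log n},&d>n^{1/3}.\end{cases}
\]

\begin{theorem}[Lower bound]\label{thm:lb}
Let $\sqrt d\le D\le cQ$ and $T\ge n^2$. There is a random sequence of $T$ updates, with $d$--sparse vectors in $\{0,1\}^n$, on which every algorithm has, with probability at least $0.99$, either discrepancy greater than $D$ or recourse at least $cQ/D$.
\end{theorem}

\begin{theorem}[Upper bound]\label{thm:ub}
Let $1\le D\le\sqrt n$, $T\ge1$ and $\lambda:=\log(nT)$. There is a randomized polynomial--time algorithm with the following guarantee. On every fixed sequence of $T$ updates with $\|X_i\|_\infty\le1$ and $\|X_i\|_2\le D$, the discrepancy is at most $CD\lambda^{5/2}$ with probability at least $1-(nT)^{-2}$, and the expected recourse is at most
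\[
C\,\frac{\sqrt n}{D}\,\lambda^{3/2}.
\]
\end{theorem}

The first part of Theorem~\ref{thm:main} is Theorem~\ref{thm:lb} with $d=\lfloor n^{1/3}\rfloor$, after all vectors are divided by $\sqrt d$. The Koml\'os, Beck--Fiala and Spencer settings are the cases $D=1$, $\sqrt d$ and $\sqrt n$ of Theorem~\ref{thm:ub}.

The upper bound is attained by Algorithm~\ref{alg}, whose subroutines $\Round$ and $\Repair$ are defined in Section~\ref{sec:repair}. For an integer $m\ge1$, we write $m^-$ for $m$ minus the largest power of two dividing $m$.

\begin{algorithm}
\caption{Fully dynamic vector balancing}\label{alg}
\begin{algorithmic}
\State $k\gets\lceil D^2\lambda^2\rceil$
\For{each update}
\If{it is the $i$th insertion}
\State Let $S_0$ be the set of surviving items among insertions $i^-+1,\dots,i$
\State Replace the blocks covering these insertions by one new block, $S_0$
\State In this block, set $x^{(0)}\gets\Round_{S_0}(0)$
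\ElsIf{it is the $mk$th deletion from its block, for an integer $m$}
\State Let $S_m$ be the set of surviving items of this block
\State In this block, set $x^{(m)}\gets\Repair_{S_{m^-},S_m}(x^{(m^-)})$
\EndIf
\State Give each item the sign of its entry in the latest vector $x^{(m)}$ of its block
\EndFor
\end{algorithmic}
\end{algorithm}

Thus each block starts from a random balanced signing and thereafter only loses items. Fewer than $k$ deletions do little harm, because the deleted signs are sufficiently random. After every $k$ deletions, we restore both the balance and the randomness of the signing.

\subsection{Previous work}

The general algorithm of \cite{GGKKS} maintains basic solutions of a linear relaxation along a binary tree, and has recourse $O(n\polylog T)$. Akbas and Sra \cite[Appendix A.2]{AS} use the same architecture to maintain constant discrepancy in the Koml\'os setting. For edge orientation, the algorithm of \cite{GGKKS} combines expander decompositions with local search. That paper also proves lower bounds for local search. We know of no earlier polynomial lower bound on the recourse of arbitrary algorithms. Nor do we know of an earlier algorithm with recourse $o(n)$ and nearly optimal discrepancy in the Spencer or Koml\'os setting.

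Without deletions, an oblivious adversary can be handled with no recourse. Alweiss, Liu and Sawhney \cite{ALS} do this by keeping the signed sum subgaussian. Optimal bounds in the Koml\'os setting are due to Kulkarni, Reis and Rothvoss \cite{KRR} and, with an efficient algorithm, to Aden-Ali \cite{AA}. The online Spencer problem is resolved in \cite{AT2}. Theorem~\ref{thm:lb} separates this model polynomially from the fully dynamic one.

Several of our tools are borrowed. We round with the Gram--Schmidt walk of Bansal, Dadush, Garg and Lovett \cite{BDGL}. Running it on augmented vectors to obtain the proxy $(I+B^\top B)^{-1}$ is an idea of Harshaw, S\"avje, Spielman and Zhang \cite{HSSZ}. The blocks come from the logarithmic method of Bentley and Saxe \cite{BS}. Charging leverage scores to a log--determinant is standard; see \cite{CMP}. The proof of Lemma~\ref{lem:spread}(a) is a version of the familiar argument that a random vector is far from all sparse vectors.

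\subsection{Discussion}

Our results determine that the recourse in the oblivious Koml\'os setting is polynomial, but not its exponent.

\begin{question}
Which exponent in $[1/6,1/2]$ governs the optimal recourse for polylogarithmic discrepancy in the Koml\'os setting?
\end{question}

Two other cases remain open. We do not know whether Theorem~\ref{thm:ub} holds against adaptive adversaries. Also, for $3\le d\le\polylog n$ our lower bound does not exclude polylogarithmic discrepancy with polylogarithmic recourse, and our algorithm does not provide it.

\section{Lower bound}

We seek a set of items whose deletion unbalances many rows, while each surviving item meets few of those rows. If there were only one such set, the algorithm could balance it separately in advance. We therefore use many overlapping sets. The vectors will be supported on lines of $\F_q^3$, and the adversary will delete all lines in a random plane. A surviving line meets that plane at most once.

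Let $q$ be a prime and let $\tau,M$ be positive integers with $2q^3\tau\le n$. By a \emph{line} we mean an affine line in $\F_q^3$ with direction of the form $(1,a,b)$. By a \emph{plane} we mean a set $\{r:r_3=\alpha r_1+\beta r_2+\gamma\}$. There are $q^4$ lines and $q^3$ planes, and each plane contains $q^2$ points and $q^2$ lines. Through each point there is one line for every $(a,b)$ and one plane for every $(\alpha,\beta)$. Such a line lies in such a plane exactly when $b=\alpha+\beta a$.

Take $M$ items on every line, $N=Mq^4$ in all. We write $j\ni r$ if the line of item $j$ passes through $r$, and $j\subset P$ if it lies in $P$. Choose signs $\xi_{r,h,j}$ for all $j\ni r$ and $h\in[\tau]$. Index $2q^3\tau$ of the coordinates by $\F_q^3\times[\tau]\times\{-1,1\}$, and let $X_j$ be the indicator vector of
\[
\{(r,h,\xi_{r,h,j}):\ j\ni r,\ h\in[\tau]\}.
\]
It has $q\tau$ ones. Subtracting coordinate $(r,h,-1)$ from coordinate $(r,h,1)$ shows that any signing $\sigma$ of a set $S$ of items with discrepancy at most $D$ satisfies
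\begin{equation}\label{eq:rows}
\Big|\sum_{j\in S,\ j\ni r}\sigma_j\xi_{r,h,j}\Big|\le2D\qquad\text{for all }r,h.
\end{equation}

\begin{definition}
For a signing $\sigma$ of all $N$ items and a point $r$ of a plane $P$, let
\[
Y_{r,h,P}:=\sum_{j\ni r,\ j\subset P}\sigma_j\xi_{r,h,j}.
\]
The triple $(r,h,P)$ is \emph{large} if $|Y_{r,h,P}|\ge\frac12\sqrt{qM}$. The pair $(r,P)$ is \emph{heavy} if $(r,h,P)$ is large for at least $\delta\tau/4$ values of $h$, where $\delta$ is the constant in the next lemma.
\end{definition}

\begin{lemma}\label{lem:spread}
There are universal constants $\delta,c_1\in(0,1/4]$ such that, if $q$ is sufficiently large and $M\le c_1q\tau$, the signs $\xi$ can be chosen with the following properties.
\begin{enumerate}
\item[(a)] For every $\sigma\in\{-1,1\}^N$, at least a $\delta/4$ fraction of the pairs $(r,P)$ with $r\in P$ are heavy.
\item[(b)] Let $L:=\min(\tau,\log n)$. For every point $r$ and every vector $(u_j)_{j\ni r}$ with entries in $\{-1,0,1\}$, exactly $f$ of them nonzero,
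\[
\sum_{h\in[\tau]}\Big(\sum_{j\ni r}u_j\xi_{r,h,j}\Big)^2\le16\,(f\tau+f^2L).
\]
\end{enumerate}
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
\textbf{Parameters.} If $d\le n^{1/3}$, take a prime $q\in[d/4,d/2]$ and $\tau=1$. Otherwise, take a prime $q\in[\frac14\sqrt{n/d},\frac12\sqrt{n/d}]$ and $\tau=\lfloor d/q\rfloor$; here $q\le d/2$. The assumption $\sqrt d\le cQ$ makes $d$ large in the first case and $n/d$ large in the second, so the prime exists by Bertrand's postulate. In both cases,
\begin{equation}\label{eq:params}
q\tau\le d,\qquad 2q^3\tau\le n,\qquad Q\le4q\sqrt{\tau/L}.
\end{equation}
Hence $\sqrt d\le cQ\le4c\sqrt{qd}$, and $q\ge(4c)^{-2}$. Set $M:=\lceil256D^2/q\rceil$. Since $D^2\ge d\ge q$, we have
\[
M\le257D^2/q\le257\cdot16\,c^2q\tau .
\]
Thus Lemma~\ref{lem:spread} applies if $c$ is small. Fix the signs $\xi$ that it provides.

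\smallskip
\textbf{The updates.} Insert all $N$ items, and then proceed in rounds until $T$ updates have been made. In each round, draw a plane $P$ uniformly and independently, delete the $Mq^2$ items $j\subset P$, and insert them again. We have $2Mq^2\le N\le q^5\tau\le T/4$, so the number $R$ of complete rounds satisfies
\[
R\ge\frac{T}{4Mq^2}\ge q^2 .
\]

\smallskip
\textbf{The cost of one round.} Suppose that the discrepancy never exceeds $D$. Let $\sigma$ be the signing at the start of a round, and $\sigma'$ the signing after its last deletion. Let $r\in P$ be such that $(r,P)$ is heavy for $\sigma$. For $j\ni r$, put $u_j:=(\sigma_j-\sigma'_j)/2$ if $j\not\subset P$, and $u_j:=0$ otherwise. If $(r,h,P)$ is large, then \eqref{eq:rows}, applied to both $\sigma$ and $\sigma'$, gives
\[
2\Big|\sum_{j\ni r}u_j\xi_{r,h,j}\Big|\ge|Y_{r,h,P}|-4D\ge\tfrac14\sqrt{qM}.
\]
By Lemma~\ref{lem:spread}(b), the number $f$ of nonzero entries of $u$ satisfies
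\[
16(f\tau+f^2L)\ge\frac{\delta\tau}{4}\cdot\frac{qM}{64}.
\]
Since $qM\ge\tau$ and $L\ge1$, it follows that
\[
f\ge c_2\min\big(qM,\sqrt{\tau qM/L}\big)=c_2\sqrt{\tau qM/L}.
\]
An item $j\not\subset P$ passes through at most one point of $P$, so the sign changes counted at different points $r$ are distinct. The round therefore contains at least $c_2Z\sqrt{\tau qM/L}$ sign changes, where $Z$ is the number of $r\in P$ for which $(r,P)$ is heavy.

\smallskip
\textbf{Summing over rounds.} Define $Z$ in this way for every complete round, whether or not the discrepancy has exceeded $D$. The plane of a round is independent of everything that precedes it. By Lemma~\ref{lem:spread}(a), the conditional expectation of $Z$ given the past is at least $\delta q^2/4$. Also $0\le Z\le q^2$. By Azuma's inequality, these variables sum to at least $\delta q^2R/8$ with probability at least $1-e^{-\delta^2R/128}\ge0.99$. On this event, either the discrepancy exceeds $D$, or the recourse is at least
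\[
\frac{\delta q^2R}{8T}\cdot c_2\sqrt{\frac{\tau qM}{L}}
\ \ge\ \frac{c_2\delta}{32}\sqrt{\frac{\tau q}{ML}}
\ \ge\ \frac{c_2\delta}{32\sqrt{257}}\cdot\frac{q\sqrt{\tau/L}}{D}.
\]
By \eqref{eq:params}, this is at least $cQ/D$ when $c$ is small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Choose the signs $\xi$ independently and uniformly. We show that each property fails with probability less than $1/2$. We use the following case of the Hanson--Wright inequality \cite{RV}: if $\zeta$ is a uniform sign vector and $\pi$ is an orthogonal projection of rank $m$, then
\begin{equation}\label{eq:HW}
\Prob\big(\|\pi\zeta\|_2^2\le m/2\big)\le2e^{-c_3m}.
\end{equation}

\smallskip
\textbf{Property (a).} Fix $\sigma$. Call $(r,h)$ \emph{bad} if $(r,h,P)$ is large for fewer than $\delta q^2$ planes $P\ni r$. The vector $\zeta=(\sigma_j\xi_{r,h,j})_{j\ni r}$ is a uniform sign vector, and $(Y_{r,h,P})_{P\ni r}=W\zeta$, where $W_{P,j}$ is the indicator of $j\subset P$. Index the planes through $r$ by $(\alpha,\beta)$. Counting solutions of $b=\alpha+\beta a=\alpha'+\beta'a$ gives
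\[
(WW^\top)_{(\alpha,\beta),(\alpha',\beta')}=
\begin{cases}
qM,&(\alpha,\beta)=(\alpha',\beta'),\\
0,&\beta=\beta',\ \alpha\ne\alpha',\\
M,&\beta\ne\beta'.
\end{cases}
\]
Thus $WW^\top$ acts as multiplication by $qM$ on the subspace
\[
E:=\Big\{g\in\R^{\F_q^2}:\ \sum_\alpha g(\alpha,\beta)=0\text{ for every }\beta\Big\},
\]
which has codimension $q$.

Let $J$ be a set of at least $(1-\delta)q^2$ planes through $r$. The vectors of $E$ supported on $J$ form a subspace of dimension $m\ge(1-\delta)q^2-q\ge q^2/2$. If $g_1,\dots,g_m$ is an orthonormal basis of it, then the vectors $W^\top g_s/\sqrt{qM}$ are orthonormal. Writing $\pi_J$ for the projection onto their span, we get
\[
\sum_{P\in J}Y_{r,h,P}^2\ge\sum_{s\le m}\langle g_s,W\zeta\rangle^2=qM\,\|\pi_J\zeta\|_2^2 .
\]
If $(r,h)$ is bad, take for $J$ the planes whose triples are not large. The left side is then at most $q^2\cdot qM/4$, so $\|\pi_J\zeta\|_2^2\le q^2/4\le m/2$. There are at most $\exp(\delta\log(e/\delta)q^2)$ possible sets $J$. By \eqref{eq:HW}, for a small universal $\delta$ and large $q$,
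\[
\Prob\big((r,h)\text{ is bad}\big)\le e^{-c_4q^2}.
\]

These $\tau q^3$ events involve disjoint sets of signs, and so are independent. The probability that at least half of them occur for some $\sigma$ is therefore at most
\[
2^{Mq^4}\cdot2^{\tau q^3}\cdot e^{-c_4\tau q^5/2}<\tfrac12,
\]
provided that $M\le c_1q\tau$ with $c_1$ small, and $q$ is large. Outside this event, for every $\sigma$ at least a $\delta/2$ fraction of all triples are large. The large triples belonging to pairs that are not heavy make up at most a $\delta/4$ fraction of all triples. This proves (a).

\smallskip
\textbf{Property (b).} Fix $r$ and $u$ with $f\ge1$ nonzero entries. The sums $U_h=\sum_ju_j\xi_{r,h,j}$ are independent and have proxy $f$, so $\E\exp(U_h^2/4f)\le\sqrt2$. By Markov's inequality,
\[
\Prob\Big(\sum_hU_h^2>4f(\tau+4f\log n)\Big)\le2^{\tau/2}e^{-\tau}n^{-4f}\le n^{-4f}.
\]
Since $2Mq^2\le2q^3\tau\le n$, there are at most $q^3(2Mq^2)^f\le n^{2f}$ choices of $(r,u)$. As $\sum_{f\ge1}n^{-2f}<1/2$, this proves (b) when $L=\log n$. When $L=\tau$, use the trivial bound $\sum_hU_h^2\le f^2\tau$.
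\end{proof}

\section{Upper bound: estimates on the cascade of corrections}\label{sec:repair}

In this section we define and analyze a single repair. We need the following theorem on the Gram--Schmidt walk.

\begin{theorem}[\cite{BDGL}]\label{thm:GS}
There are a universal constant $C_0\ge1$ and a randomized polynomial--time algorithm which, given a matrix $W$ with $N$ columns of Euclidean norm at most one and a point $y\in[-1,1]^N$, returns $x\in\{-1,1\}^N$ such that $W(x-y)$ has proxy $\frac12C_0I$.
\end{theorem}

Fix the parameters
\[
K:=C_0(2+\log_2T),\qquad\Lambda:=20K\lambda,\qquad\varepsilon:=\frac1{8\Lambda}.
\]
For a set $S$ of items, let $B_S$ be the matrix with columns $\sqrt\varepsilon X_i/D$, $i\in S$, and define
\[
\Sigma_S:=(I+B_S^\top B_S)^{-1},\qquad\Pi_S:=I-\Sigma_S,\qquad\Phi(S):=\log\det(I+B_S^\top B_S).
\]
We have $0\prec\Sigma_S\preceq I$ and $\Pi_S\preceq B_S^\top B_S$. Moreover, $B_S$ has rank at most $n$ and at most $T$ columns, each of squared norm at most $\varepsilon$. Therefore
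\begin{equation}\label{eq:basic}
(\Pi_S)_{ii}\le\varepsilon,\qquad B_S\Sigma_SB_S^\top\preceq I,\qquad0\le\Phi(S)\le n\log(1+T).
\end{equation}
Our invariant is that the signing of $S$ has proxy $K\Sigma_S$. It says both that the signs are subgaussian and that the signed sum is small.

\begin{definition}[Rounding]
Given $y\in\R^S$, write $y=2p+y'$ with $p\in\mathbb Z^S$ and $y'\in[-1,1]^S$, where $p_i=0$ whenever $|y_i|\le1$. Apply Theorem~\ref{thm:GS}, with fresh randomness, to $y'$ and $W=\frac1{\sqrt2}\binom{I}{B_S}$. Then $\Round_S(y)$ is the output plus $2p$.
\end{definition}

The entries of $\Round_S(y)$ are odd integers, and they are signs if $y\in[-1,1]^S$. Allowing other odd integers lets us avoid conditioning on the success of earlier steps. Since $W^\top W=\frac12\Sigma_S^{-1}$, multiplying by $(W^\top W)^{-1}W^\top$ shows that, for every fixed $y$,
\begin{equation}\label{eq:round}
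\Round_S(y)-y\quad\text{has proxy}\quad C_0\Sigma_S .
\end{equation}

\begin{lemma}[A repair changes few signs]\label{lem:repair}
For deterministic sets $S'\subset S$, there is a polynomial--time randomized map $\Repair_{S,S'}$ with the following properties. Let $x\in\R^S$ have proxy $\kappa\Sigma_S$, where $\kappa\le K$, and let $x'=\Repair_{S,S'}(x)$.
\begin{enumerate}
\item[(a)] The vector $x'\in\R^{S'}$ has odd integer entries and proxy $(\kappa+C_0)\Sigma_{S'}$.
\item[(b)] There is an event $\mathcal E$, determined by $x$, with $\Prob(\mathcal E^c)\le4T(nT)^{-10}$, such that if $\mathcal E$ holds and $x\in\{-1,1\}^S$, then $x'\in\{-1,1\}^{S'}$ and
\[
\E\big[\,|\{i\in S':x'_i\ne x_i\}|\ \big|\ x\big]\le\sqrt{8\Lambda\,|S|\,\big(\Phi(S)-\Phi(S')\big)}.
\]
\end{enumerate}
\end{lemma}

For the rest of the section, write $Z:=S\setminus S'$, $\Sigma:=\Sigma_S$, $\Sigma':=\Sigma_{S'}$ and $\Pi':=\Pi_{S'}$. Double subscripts on $\Sigma$ denote submatrices. Put
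\[
\Gamma:=\Sigma_{S'Z}\Sigma_{ZZ}^{-1}\Sigma_{ZS'},\qquad v:=-\Sigma_{S'Z}\Sigma_{ZZ}^{-1}x_Z,\qquad z:=x_{S'}+v.
\]
The $S'\times S'$ block of $\Sigma^{-1}$ is $(\Sigma')^{-1}$, so the Schur complement formulas give
\begin{equation}\label{eq:schur}
\Sigma_{S'S'}-\Gamma=\Sigma',\qquad\det\Sigma=\det\Sigma_{ZZ}\cdot\det\Sigma'.
\end{equation}
Both $v$ and $z$ are deterministic linear images of $x$. Multiplying out,
\begin{equation}\label{eq:proxies}
v\text{ has proxy }\kappa\Gamma,\qquad z\text{ has proxy }\kappa\Sigma'.
\end{equation}

The correction $v$ thus restores the invariant. However, $x_{S'}$ is a vertex of the cube, and $z$ will usually lie outside the cube. We must make room by pulling each coordinate slightly towards zero. That disturbs the balance and calls for a second correction, which needs room of its own, and so on. We sort these demands into categories, which resemble those of \cite{AT}.

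\begin{definition}[Categories of corrections]
For $i\in S'$ and $w\ge0$, let
\[
\mathbf c^{(0)}_i:=4\Lambda\,\Gamma_{ii},\qquad
\mathbf c^{(w+1)}_i:=4\Lambda\sum_{j\in S'}(\Pi'_{ij})^2\,\mathbf c^{(w)}_j .
\]
The \emph{margin} of item $i$ is $\eta_i:=\big(\sum_{w\ge0}\mathbf c^{(w)}_i\big)^{1/2}$.
\end{definition}

The margins depend on $S$ and $S'$, but not on $x$.

\begin{proposition}\label{prop:categories}
The margins satisfy $\eta_i\le1$,
\begin{equation}\label{eq:fixed}
\eta_i^2=4\Lambda\Big(\Gamma_{ii}+\sum_{j\in S'}(\Pi'_{ij})^2\eta_j^2\Big),
\end{equation}
and
\begin{equation}\label{eq:mass}
\sum_{i\in S'}\eta_i^2\le8\Lambda\big(\Phi(S)-\Phi(S')\big).
\end{equation}
Moreover, $(\eta_i^2)_{i\in S'}$ is the unique solution of the linear system \eqref{eq:fixed}.
\end{proposition}

Assuming the proposition, we can define the repair and prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
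Let $H$ be the diagonal matrix with entries $\eta_i$, and set
\[
y:=(I-\Sigma'H)z,\qquad\Repair_{S,S'}(x):=\Round_{S'}(y).
\]

For (a), let $G:=(\Sigma')^{1/2}H(\Sigma')^{1/2}$, so that $0\preceq G\preceq I$. By \eqref{eq:proxies}, the vector $y$ has proxy
\[
\kappa(I-\Sigma'H)\Sigma'(I-H\Sigma')=\kappa(\Sigma')^{1/2}(I-G)^2(\Sigma')^{1/2}\preceq\kappa\Sigma'.
\]
Applying \eqref{eq:round} conditionally on $x$ proves (a).

For (b), use $\Sigma'=I-\Pi'$ to write
\begin{equation}\label{eq:y}
y_i=(1-\eta_i)(x_i+v_i)+(\Pi'Hz)_i .
\end{equation}
By \eqref{eq:proxies} and $\Sigma'\preceq I$, the variables $v_i$ and $(\Pi'Hz)_i$ have proxies $K\Gamma_{ii}$ and $K\sum_j(\Pi'_{ij})^2\eta_j^2$, respectively. By \eqref{eq:fixed}, both are at most $K\eta_i^2/(4\Lambda)=\eta_i^2/(80\lambda)$. Let
\[
\mathcal E:=\big\{|v_i|\le\eta_i/2\ \text{ and }\ |(\Pi'Hz)_i|\le\eta_i/2\ \text{ for all }i\in S'\big\}.
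\]
Then \eqref{eq:tail} with $s=20\lambda$ gives $\Prob(\mathcal E^c)\le4T(nT)^{-10}$.

Suppose that $\mathcal E$ holds and $x$ is a sign vector. By \eqref{eq:y}, we have $|y_i|\le1$ and $|y_i-x_i|\le2\eta_i$. Hence $x'$ is a sign vector. Its conditional mean is $y$ by \eqref{eq:round}, so
\[
\Prob(x'_i\ne x_i\mid x)=\tfrac12|y_i-x_i|\le\eta_i .
\]
Sum over $i$, and apply the Cauchy--Schwarz inequality and \eqref{eq:mass}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:categories}]
\textbf{Category zero.} By \eqref{eq:schur}, we have $\Gamma\preceq I-\Sigma'=\Pi'$. Thus \eqref{eq:basic} gives $\|\mathbf c^{(0)}\|_\infty\le4\Lambda\varepsilon=1/2$.

Next, $\tr\Pi_S=n-\tr(I+B_SB_S^\top)^{-1}$ does not increase when items are removed from $S$. Using \eqref{eq:schur} again,
\[
\tr\Gamma=\tr\Pi'-\sum_{i\in S'}(\Pi_S)_{ii}\le\sum_{i\in Z}(\Pi_S)_{ii}=\tr(I-\Sigma_{ZZ}).
\]
Since $1-s\le-\log s$ for $s>0$, the last quantity is at most $-\log\det\Sigma_{ZZ}$, which equals $\Phi(S)-\Phi(S')$ by \eqref{eq:schur}. Therefore
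\[
\|\mathbf c^{(0)}\|_1\le4\Lambda\big(\Phi(S)-\Phi(S')\big).
\]

\smallskip
\textbf{Higher categories.} The matrix with entries $4\Lambda(\Pi'_{ij})^2$ is symmetric and entrywise nonnegative. Its $i$th row sum is
\[
4\Lambda\big((\Pi')^2\big)_{ii}\le4\Lambda\Pi'_{ii}\le4\Lambda\varepsilon=\tfrac12 .
\]
It therefore has norm at most $1/2$ on both $\ell_1$ and $\ell_\infty$, and
\[
\|\mathbf c^{(w)}\|_p\le2^{-w}\|\mathbf c^{(0)}\|_p\qquad(p=1,\infty).
\]
Summing over $w$ gives $\eta_i\le1$ and \eqref{eq:mass}. Summing the recursion gives \eqref{eq:fixed}, whose solution is unique by the same norm bound.
\end{proof}

\section{Upper bound: analysis of the algorithm}

We now prove Theorem~\ref{thm:ub}. Fix the update sequence. Then the blocks of Algorithm~\ref{alg} and all their sets $S_m$ are deterministic, and different blocks use independent randomness. After $i$ insertions, the current blocks correspond to the ones in the binary expansion of $i$. Hence at most $1+\log_2T$ blocks exist at any time, and each item belongs to at most $1+\log_2T$ blocks over its lifetime. In particular,
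\begin{equation}\label{eq:blocks}
\sum_{\text{blocks}}|S_0|\le T(1+\log_2T).
\end{equation}

The vector $x^{(m)}$ is obtained from $x^{(0)}$ by a chain of at most $1+\log_2T$ repairs, one for each one in the binary expansion of $m$. By \eqref{eq:round}, Lemma~\ref{lem:repair}(a) and induction along the chain,
\begin{equation}\label{eq:invariant}
x^{(m)}\quad\text{has proxy}\quad K\Sigma_{S_m}.
\end{equation}
There are at most $T$ repairs in all. Let $\mathcal G$ be the intersection of their events $\mathcal E$. Then
\begin{equation}\label{eq:good}
\Prob(\mathcal G^c)\le4T^2(nT)^{-10},
\end{equation}
and on $\mathcal G$ every $x^{(m)}$ is a sign vector, again by induction.

\begin{lemma}\label{lem:disc}
With probability at least $1-(nT)^{-2}$, the discrepancy of Algorithm~\ref{alg} is $O(D\lambda^{5/2})$.
\end{lemma}

\begin{proof}
Fix a time, a coordinate $r\in[n]$, and a block existing at that time, with latest vector $x^{(m)}$. Let
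\[
a:=(X_i(r))_{i\in S_m}=\frac D{\sqrt\varepsilon}B_{S_m}^\top e_r .
\]
Fewer than $k$ items of $S_m$ have been deleted since $x^{(m)}$ was computed. Let $a'$ agree with $a$ on these items and vanish elsewhere. On $\mathcal G$, the block contributes $\langle a-a',x^{(m)}\rangle$ to coordinate $r$ of the signed sum.

By \eqref{eq:basic}, we have $a^\top\Sigma_{S_m}a\le D^2/\varepsilon$. Since $\|X_i\|_\infty\le1$, we also have $(a')^\top\Sigma_{S_m}a'\le\|a'\|_2^2\le k$. By \eqref{eq:invariant}, the variable $\langle a-a',x^{(m)}\rangle$, without any conditioning, has proxy
\[
2K(D^2/\varepsilon+k)=O(D^2\lambda^3).
\]
The sum of these variables over the $O(\lambda)$ independent blocks has proxy $O(D^2\lambda^4)$. By \eqref{eq:tail}, its absolute value is $O(D\lambda^{5/2})$ except with probability $2(nT)^{-10}$. Take a union bound over the $nT$ choices of coordinate and time, and add \eqref{eq:good}.
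\end{proof}

\begin{lemma}\label{lem:recourse}
The expected recourse of Algorithm~\ref{alg} is $O(\lambda^{3/2}\sqrt n/D)$.
\end{lemma}

\begin{proof}
Consider a block with $|S_0|=N$. Its creation changes at most $N$ signs. Let $f_m$ be the number of items of $S_m$ on which $x^{(m)}$ and $x^{(m^-)}$ have different signs.

The algorithm passes from $x^{(m-1)}$ to $x^{(m)}$. The chain $m-1,(m-1)^-,\dots$ reaches $m^-$. By the triangle inequality, the number of sign changes in this step is at most $f_m+\sum f_{m'}$, where $m'$ runs over the terms of the chain that precede $m^-$. Each such $m'$ satisfies $m=2m'-(m')^-$, and so occurs for only one $m$. The block therefore makes at most $N+2\sum_mf_m$ sign changes.

By Lemma~\ref{lem:repair}(b),
\[
\E f_m\le\sqrt{8\Lambda N\big(\Phi(S_{m^-})-\Phi(S_m)\big)}+T\,\Prob(\mathcal G^c).
\]
By \eqref{eq:good}, the last term contributes at most $1$ when summed over all repairs in all blocks. For the main term, fix $j\ge0$. There are at most $N/(2^jk)$ indices $m$ with $m-m^-=2^j$, and their intervals $(m^-,m]$ are disjoint. Since $\Phi(S_m)$ is nonnegative and nonincreasing in $m$, the corresponding decrements sum to at most $\Phi(S_0)\le n\log(1+T)$. By the Cauchy--Schwarz inequality, the main terms of the block sum to at most
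\[
\sum_{j\ge0}\sqrt{8\Lambda N\cdot\frac N{2^jk}\cdot n\log(1+T)}=O\Big(N\,\frac{\sqrt{n\lambda}}D\Big),
\]
where we used $\Lambda=O(\lambda^2)$ and $k\ge D^2\lambda^2$. As $D\le\sqrt n$, this bound also covers the cost $N$ of creating the block. Sum over the blocks using \eqref{eq:blocks}, and divide by $T$.
\end{proof}

Each update requires at most one Gram--Schmidt walk and a bounded number of matrix products and inversions. Together with Lemmas~\ref{lem:disc} and~\ref{lem:recourse}, this proves Theorem~\ref{thm:ub}.

\end{document}
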